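\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dini}{\operatorname{Dini}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mes}[1]{\,H^{n-1}\llcorner #1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\keywords{$p$-Laplacian, surface measures, transmission problems, $\alpha$-numbers, Dini condition.}
\subjclass[2020]{Primary: 35B65, 35J92. Secondary: 35R06.}

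\begin{document}

\title[Lipschitz regularity for $p$-Laplace equations involving measures]{Lipschitz regularity for $p$-Laplace equations involving measures that are Dini close to flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of $\Delta_p u=\mu$ are Lipschitz, for all $1<p<\infty$ and $n\geq2$, when the signed measure $\mu$ has $(n-1)$-dimensional growth and its Wasserstein distance to flat measures satisfies a Dini condition.
This covers Dini densities on $C^{1,\dini}$ interfaces, previously treated only for linear equations, as well as interfaces and densities that are Dini at no point.
We also obtain pointwise expansions for operators with Dini mean oscillation, and piecewise $C^1$ regularity for the $p$-Laplacian.
Counterexamples show that, for every $p$, no concave modulus of continuity outside the Dini class is sufficient for the density.
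\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $1<p<\infty$. Given a bounded domain $\Omega\subset\Rn$ with smooth boundary and a signed measure $\mu$ carried by a compact set $\Gamma\subset\Omega$, we study the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta_p u=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. The model case is a surface measure
\begin{equation}\label{eq:measure}
\mu=g\mes{\Gamma},\qquad \Gamma=\partial\Omega^+,\qquad \Omega^+\Subset\Omega,
\end{equation}
which prescribes a jump of the flux across a fixed interface.

Gradient bounds for \eqref{eq:main} are usually expressed through the Riesz potential
\[
I_1^{|\mu|}(x,R)=\int_0^R\frac{|\mu|(B_r(x))}{r^{n-1}}\,\frac{dr}{r}.
\]
If this potential is bounded, then $u$ is locally Lipschitz. For nonlinear equations this was proved, in various ranges of $p$, by Mingione~\cite{Mi}, Duzaar and Mingione~\cite{DM}, Kuusi and Mingione~\cite{KM}, and Dong and Zhu~\cite{DZ}, among others. The criterion says nothing about \eqref{eq:measure}, whose potential diverges logarithmically on $\Gamma$. For such measures a gradient bound has to come from cancellation.

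Let $\Omega^-=\Omega\setminus\overline{\Omega^+}$, let $u^\pm$ be the restriction of $u$ to $\overline{\Omega^\pm}$, and let $\nu$ be the unit normal pointing into $\Omega^+$. For the measure \eqref{eq:measure}, the equation in \eqref{eq:main} is the weak form of the transmission problem
\begin{equation}\label{eq:transmission}
\begin{cases}
\Delta_pu=0 & \text{in }\Omega\setminus\Gamma,\\
|\nabla u^+|^{p-2}u^+_\nu-|\nabla u^-|^{p-2}u^-_\nu=g & \text{on }\Gamma.
\end{cases}
\end{equation}

For $p=2$ and H\"older continuous $\nu$ and $g$, Lipschitz regularity is due to Caffarelli, Soria-Carro, and Stinga~\cite{CSCS} and to M\"uller~\cite{M1}. Erneta and Soria-Carro~\cite[Theorem~1.1]{ES} proved it for $n\geq3$, $\Gamma\in C^{1,\dini}$, and $g\in C^{0,\dini}$, by means of pointwise expansions on $\Gamma$. They also showed that continuity of $\nu$ and $g$ is not enough. Their Lipschitz bound follows as well from the piecewise $C^1$ theorem of Dong~\cite{D} for linear systems.

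Much less is known for $p\neq2$. In the degenerate case, Bianca, Pimentel, and Urbano~\cite{BPU} obtained Log-Lipschitz estimates for $C^1$ interfaces and bounded densities; see also~\cite{LST}. The only Lipschitz result that we know of is due to M\"uller~\cite{M2}. It requires $1<p<2$, $\Gamma\in C^2$, and a positive density $g\in W^{2,\infty}$. The range $p>2$, densities that change sign, rougher data, and the classical validity of \eqref{eq:transmission} are all left open in~\cite{M2}.

We settle these four questions with a single criterion, which contains both the Dini hypotheses of \cite{ES} and the boundedness of $I_1^{|\mu|}$. A \emph{flat measure} is a measure $c\mes{P}$, where $c\in\R$ and $P$ is any affine hyperplane. For a distribution $\sigma$ we set
\[
d_{x,r}(\sigma):=r^{-n}\sup\big\{\langle\sigma,\varphi\rangle : \operatorname{Lip}(\varphi)\leq1,\ \varphi=0\text{ outside }B_r(x)\big\},
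\]
and we define
\begin{equation}\label{eq:alpha}
\alpha_\mu(x,r):=\inf_{\lambda\text{ flat}}d_{x,r}(\mu-\lambda),
\qquad
J_\mu(x,R):=\int_0^R\alpha_\mu(x,r)\,\frac{dr}{r}.
\end{equation}
The numbers $\alpha_\mu$ are a signed version of those introduced by Tolsa~\cite{Tolsa} in the theory of uniform rectifiability. The choice $\lambda=0$ shows that $J_\mu\leq I_1^{|\mu|}$.

\medskip

We can now state our main theorem. Weak solutions and Dini spaces are defined in Section~\ref{sec:prelim}.

\begin{thm}[Optimal Lipschitz regularity]\label{thm1}
Let $n\geq2$ and $1<p<\infty$. Let $\mu$ be a signed measure carried by a compact set $\Gamma\subset\Omega$, and assume that
\[
\|\mu\|_*:=\sup_{x\in\Rn,\ r>0}\frac{|\mu|(B_r(x))}{r^{n-1}}+\sup_{x\in\Gamma}J_\mu(x,1)<\infty.
\]
Then the weak solution of \eqref{eq:main} satisfies
\[
\|u\|_{C^{0,1}(\overline\Omega)}\leq C\|\mu\|_*^{1/(p-1)},
\]
where $C$ depends only on $n$, $p$, $\Omega$, and $\dist(\Gamma,\partial\Omega)$.
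In particular, if $\mu=g\mes{\Gamma}$, where $\Gamma$ is a $C^{1,\dini}$ interface and $g\in C^{0,\dini}(\Gamma)$ has arbitrary sign, then
\[
\|u\|_{C^{0,1}(\overline\Omega)}\leq C(n,p,\Omega,\Gamma)\,\|g\|_{C^{0,\dini}(\Gamma)}^{1/(p-1)}.
\]
\end{thm}

For $p=2$ and $n\geq3$, the last estimate is \cite[Theorem~1.1]{ES}. The hypothesis $\|\mu\|_*<\infty$ is strictly weaker than the one made there. Indeed, $\Gamma$ need not be a surface, and Appendix~\ref{sec:example} gives admissible interfaces and densities that fail the Dini condition at every point, even in the mean. On the other hand, among conditions expressed by a concave modulus of continuity of $g$, the Dini condition is sharp for every $p$ (Theorem~\ref{thm:counter}).

We deduce Theorem~\ref{thm1} from a pointwise result for the more general equation
\begin{equation}\label{eq:general}
\dv A(x,\nabla u)=\mu,\qquad\text{where }\mu=\dv F\text{ and }\|F\|_{L^\infty}\leq M.
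\end{equation}
Here $A_x=A(x,\cdot)$ belongs to a class $\cS=\cS(n,p,\Lambda)$ of vector fields modeled on $|\xi|^{p-2}\xi$, and $J_A$ denotes the Dini integral of the $L^1$ mean oscillation of $x\mapsto A_x$ (see Definition~\ref{def:class}). The form of $\mu$ in \eqref{eq:general} is clearly necessary for a Lipschitz solution to exist.

\begin{thm}[Pointwise gradient estimates]\label{thm2}
Let $u$ be a bounded weak solution of \eqref{eq:general} in $B_R(x_0)$, and assume that $J_\mu(x_0,R)+J_A(x_0,R)<\infty$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item There are constants $\vep_0,C>0$, depending only on $n$, $p$, and $\Lambda$, such that if $R$ is so small that $J_A(x_0,R)\leq\vep_0$, then
\[
|u(x)-u(x_0)|\leq C\left(\frac{\|u\|_{L^\infty(B_R(x_0))}}{R}+\big(M+J_\mu(x_0,R)\big)^{\frac1{p-1}}\right)|x-x_0|\qquad\text{for }x\in B_R(x_0).
\]
\item There are $a_0\in\cS$, $c\in\R$, and a unit vector $e$ such that
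\begin{equation}\label{eq:tangent}
\fint_{B_r(x_0)}\|A_x-a_0\|\,dx+d_{x_0,r}\big(\mu-c\mes{(x_0+e^\perp)}\big)\to0\qquad\text{as }r\to0.
\end{equation}
Moreover, there are $\xi^\pm\in\Rn$, with $\xi^+-\xi^-\in\R e$ and $(a_0(\xi^+)-a_0(\xi^-))\cdot e=c$, such that
\[
u(x)=u(x_0)+\xi^\pm\cdot(x-x_0)+o(|x-x_0|)\qquad\text{for }\pm(x-x_0)\cdot e\geq0.
\]
\end{enumerate}
\end{thm}

For surface measures, part (ii) takes the following form.

\begin{cor}[Pointwise differentiability]\label{cor1}
Let $u$ be a weak solution of $\dv A(x,\nabla u)=g\mes{\Gamma}$ near $x_0\in\Gamma$, where $\Gamma$ is a $C^1$ interface and $g$ is bounded. Assume that $\nu$ and $g$ are Dini continuous at $x_0$, and that $J_A(x_0,R)<\infty$ for some $R>0$. Then $u^+$ and $u^-$ are differentiable at $x_0$.
\end{cor}

When the integrals in \eqref{eq:alpha} converge uniformly, the one-sided gradients are continuous.

\begin{cor}[Piecewise $C^1$ regularity]\label{cor2}
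Let $\mu=g\mes{\Gamma}$, where $\Gamma$ is a $C^1$ interface and $g$ is continuous. Assume that $\sup_{y\in\Gamma}J_\mu(y,r)\to0$ as $r\to0$, which holds if $\Gamma\in C^{1,\dini}$ and $g\in C^{0,\dini}(\Gamma)$. Then the weak solution of \eqref{eq:main} satisfies $u^\pm\in C^1(\overline{\Omega^\pm})$, and \eqref{eq:transmission} holds at every point of $\Gamma$.
\end{cor}

\begin{rem}
For the Laplacian, Theorem~\ref{thm1} can also be obtained from a dyadic decomposition of the Newtonian kernel, in the spirit of~\cite{Tolsa}. The real difficulty lies in nonlinear operators and rough coefficients.
For linear operators, Corollary~\ref{cor1} extends the pointwise differentiability theorem of \cite{ES} to coefficients with Dini mean oscillation, an extension proposed there as an open problem.
The $L^1$ form of this condition is that of Dong and Kim~\cite{DK}. For $p$-Laplace equations, Xu and Zhao~\cite{XZ} work with $L^2$ means and point to the $L^1$ case as a difficult one; see also~\cite{LO}.
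\end{rem}

As in \cite{CSCS,ES}, we follow Caffarelli's approximation scheme~\cite{C} and compare $u$ at each scale with a piecewise affine solution $\ell$ of a flat problem. The obstacle is that the errors have to be linear in $\alpha_\mu$, while energy estimates only give $\alpha_\mu^{1/2}$. We therefore measure $u-\ell$ in $L^1$. When the slopes of $\ell$ do not vanish, the error made by linearizing at $\ell$ is quadratic in $\nabla(u-\ell)$, which compensates for the square root, and a duality argument transfers this bound to $u-\ell$. This is our key Lemma~\ref{keylemma}. Its proof uses the Lipschitz truncation of Acerbi and Fusco~\cite{AF}; truncation and duality were combined for harmonic approximation in~\cite{DLSV}. Small slopes are handled by a dichotomy of the type used by De Silva and Savin~\cite{DS} for two-phase free boundary problems. Finally, the expansion in Theorem~\ref{thm2}\,(ii) rests on a Liouville theorem for the flat problem.

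\medskip

Our results have two limitations. Unlike \cite{D}, we treat neither systems nor coefficients that jump across $\Gamma$. Also, we give no rate in Theorem~\ref{thm2}\,(ii), so the question in~\cite{M2} about H\"older continuity of $\nabla u^\pm$ is not answered here.

\medskip

Section~\ref{sec:prelim} collects definitions and basic lemmas, and Section~\ref{sec:counter} contains the counterexamples. The error estimate is proved in Section~\ref{sec:key}, and the main results in Section~\ref{sec:proofs}. Appendix~\ref{sec:liouville} is devoted to the Liouville theorem, and Appendix~\ref{sec:example} to admissible data that are nowhere Dini.

\section{Preliminaries}\label{sec:prelim}

Points of $\Rn$ are written as $x=(x',x_n)$, and $B_r'(x')$ is a ball in $\R^{n-1}$. Centers at the origin are omitted; for instance, $d_r=d_{0,r}$. Unless stated otherwise, constants $C$ depend only on $n$, $p$, $\Lambda$, and the parameter $K$ when one is present.

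All our distributions are divergences of integrable vector fields, so they act on Lipschitz functions vanishing outside a ball. This includes the flat measures
\[
\lambda_{c,e,t}:=c\mes{\{x\cdot e=t\}}=\dv\big(c\,e\,\chi_{\{x\cdot e>t\}}\big),\qquad |e|=1,
\]
and we call $c$ the \emph{density} of $\lambda_{c,e,t}$. More generally, suppose that $|\mu|(B_r(x))\leq Nr^{n-1}$ for all balls. Then $\int|\varphi|\,d|\mu|\leq C(n)N\int|\nabla\varphi|$ for $\varphi\in C_c^\infty(\Rn)$, by Meyers and Ziemer~\cite{MZ}. The Hahn--Banach theorem gives
\begin{equation}\label{eq:MZ}
\mu=\dv F\qquad\text{with }\|F\|_{L^\infty}\leq C(n)N.
\end{equation}

\begin{defn}\label{def:class}
Let $\Lambda\geq1$. The class $\cS$ consists of the continuous maps $a\colon\Rn\to\Rn$ that are $C^{1,1}_{\rm loc}$ away from the origin and satisfy, for a.e.\ $\xi$ and all $\zeta$,
\[
|a(\xi)|+|\xi||Da(\xi)|+|\xi|^2|D^2a(\xi)|\leq\Lambda|\xi|^{p-1},\qquad Da(\xi)\zeta\cdot\zeta\geq\Lambda^{-1}|\xi|^{p-2}|\zeta|^2.
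\]
We write $\|a-\tilde a\|:=\sup_{\xi\neq0}|\xi|^{1-p}|a(\xi)-\tilde a(\xi)|$. Throughout, $A(x,\xi)$ is measurable in $x$ and $A_x\in\cS$ for every $x$. We set
\[
\omega_A(y,r):=\inf_{a\in\cS}\fint_{B_r(y)}\|A_x-a\|\,dx,\qquad J_A(y,R):=\int_0^R\omega_A(y,r)\,\frac{dr}{r}.
\]
\end{defn}

The class $\cS$ is compact for locally uniform convergence and complete for $\|\cdot\|$. For suitable $\Lambda$ it contains $|\xi|^{p-2}\xi$ and, when $p=2$, any given elliptic matrix.

\begin{defn}[Weak solution]
A function $u\in W^{1,p}(U)$ is a \emph{weak solution} of \eqref{eq:general} in $U$ if $\int_UA(x,\nabla u)\cdot\nabla\varphi=-\langle\mu,\varphi\rangle$ for all $\varphi\in C_c^\infty(U)$. In \eqref{eq:main} we also require $u\in W_0^{1,p}(\Omega)$.
\end{defn}

When \eqref{eq:MZ} holds, problem \eqref{eq:main} has a unique weak solution, found by minimization.

Directly from the definition,
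\begin{equation}\label{eq:dprop}
d_{x,r}(\dv G)\leq r^{-n}\int_{B_r(x)}|G|,\qquad d_{x,r}\leq(s/r)^n\,d_{y,s}\quad\text{if }B_r(x)\subset B_s(y).
\end{equation}
The second inequality also holds for $\alpha_\mu$ and $\omega_A$. Hence, for $0<\rho\leq1/2$,
\begin{equation}\label{eq:sum}
\sum_{k\geq0}\alpha_\mu(x,\rho^kR)\leq C(n)J_\mu(x,2R),\qquad\sum_{k\geq0}\omega_A(x,\rho^kR)\leq C(n)J_A(x,2R).
\end{equation}

\begin{rem}[Scaling]\label{rem:scaling}
If $u$ solves \eqref{eq:general}, then
\[
u_{y,r}(x):=\frac{u(y+rx)-u(y)}{r}
\]
solves the equation with $A(y+rx,\xi)$ and $F(y+rx)$. The quantities $d$, $\alpha$, $\omega$, $J$ of the new data on $B_s$ equal those of the old data on $B_{rs}(y)$, and flat measures keep their densities. For $L>0$, the function $u/L$ solves the equation with $L^{1-p}A(x,L\xi)$ and $L^{1-p}\mu$. This change preserves $\cS$ and $\omega_A$.
\end{rem}

\begin{defn}
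A function $g$ on $\Gamma$ is \emph{Dini continuous at $x_0$} if $\int_0^1\omega_{g,x_0}(r)\frac{dr}r<\infty$, where $\omega_{g,x_0}(r)=\sup_{\Gamma\cap B_r(x_0)}|g-g(x_0)|$. With $\omega_g=\sup_{x_0\in\Gamma}\omega_{g,x_0}$, we set
\[
\|g\|_{C^{0,\dini}(\Gamma)}:=\|g\|_{L^\infty(\Gamma)}+\int_0^1\omega_g(r)\,\frac{dr}r.
\]
A \emph{$C^1$ interface} is the boundary of a $C^1$ domain $\Omega^+\Subset\Omega$. It is $C^{1,\dini}$ if $\nu\in C^{0,\dini}(\Gamma)$.
\end{defn}

\begin{lem}\label{lem:graph}
Let $\Gamma$ be a $C^1$ interface, $g$ a bounded function, and $\mu=g\mes{\Gamma}$. There are $r_0,C>0$, depending only on $\Gamma$, such that for $y\in\Gamma$ and $r\leq r_0$,
\[
d_{y,r}\big(\mu-g(y)\mes{(y+\nu(y)^\perp)}\big)\leq C\big(\omega_{g,y}(2r)+\|g\|_{L^\infty}\,\omega_{\nu,y}(2r)\big).
\]
In particular, $\|\mu\|_*\leq C(\Gamma)\|g\|_{C^{0,\dini}(\Gamma)}$ if $\Gamma$ is $C^{1,\dini}$.
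\end{lem}

\begin{proof}
Write $\Gamma$ near $y$ as a graph $x_n=\psi(x')$, and put $\tilde g=g(x',\psi)\sqrt{1+|\nabla\psi|^2}$. For $c\in\R$ and an affine function $l$, the formula $\langle\lambda,\varphi\rangle=c\int\varphi(x',l(x'))\,dx'$ defines a flat measure. If $\varphi$ vanishes outside $B_r(y)$, then
\begin{equation}\label{eq:graph}
\langle\mu-\lambda,\varphi\rangle=\int_{B_r'(y')}(\tilde g-c)\,\varphi(x',\psi)\,dx'+c\int_{B_r'(y')}\big(\varphi(x',\psi)-\varphi(x',l)\big)\,dx'.
\end{equation}
Choose coordinates with $y=0$ and $\nu(y)=e_n$, and take $c=g(0)$ and $l=0$. For $r\leq r_0$, we have $|\nabla\psi|+|\psi|/r\leq C\omega_{\nu,y}(2r)$ in $B_r'$. Since $|\varphi|\leq r$ when $\operatorname{Lip}(\varphi)\leq1$, the estimate follows. For the last claim, use also that $\alpha_\mu(x,r)\leq r^{1-n}|\mu|(B_r(x))\leq C\|g\|_{L^\infty}$ for all $x$ and $r$.
\end{proof}

We next compare two flat measures.

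\begin{lem}\label{lem:flat}
Let $\delta=d_1(\lambda_{c,e,t}-\lambda_{c',e',t'})$, with the orientations chosen so that $e\cdot e'\geq0$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $|t|,|t'|\leq3/4$, then $|c-c'|+|c|\big(|e-e'|+|t-t'|\big)\leq C\delta$.
\item Otherwise, we have $|t|\geq1/2$ or $|c|\leq C\delta$, and we also have $|t'|\geq1/2$ or $|c'|\leq C\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\eta\in C_c^\infty(B_1)$ be radial and nonnegative, with $\eta=1$ in $B_{7/8}$. The plane $P=\{x\cdot e=t\}$ meets $B_{7/8}$ in a disc with center $te$ and radius at least $1/4$. Testing with $\eta\,|x\cdot e'-t'|$ and using the equivalence of norms on affine functions, we get
\[
|c|\big(|t\,e\cdot e'-t'|+|e'-(e\cdot e')e|\big)\leq C|c|\int_P\eta\,|x\cdot e'-t'|\,dH^{n-1}\leq C\delta.
\]
Since $|e-e'|\leq\sqrt2\,|e'-(e\cdot e')e|$, this bounds $|c|(|e-e'|+|t-t'|)$. The integral $I(t)=\int_P\eta\,dH^{n-1}$ depends only on $t$, is Lipschitz, and is bounded below for $|t|\leq3/4$. Testing with $\eta$ gives $|c-c'|I(t')\leq C\delta+C|c||t-t'|\leq C\delta$.

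(b) One of the two planes misses $B_{3/4}$. If the other one meets $B_{1/2}$, we bound its density by testing with a nonnegative cutoff that is supported in $B_{3/4}$ and equals $1$ in $B_{5/8}$.
\end{proof}

\begin{defn}
A \emph{two-plane function} is a function
\[
\ell(x)=b+\xi\cdot x+m\,|x\cdot e-t|,\qquad b,m,t\in\R,\quad\xi\in\Rn,\quad|e|=1.
\]
Its \emph{interface} is $\{x\cdot e=t\}$ and its \emph{slopes} are $\xi^\pm=\xi\pm me$. For $K\geq1$, it is \emph{$K$-nondegenerate} if $K^{-1}\leq|\xi^\pm|\leq K$.
\end{defn}

For $a\in\cS$ we have
\begin{equation}\label{eq:jump}
\dv a(\nabla\ell)=\lambda_{c,e,t},\qquad c=\big(a(\xi^+)-a(\xi^-)\big)\cdot e.
\end{equation}
Also, $a(\xi+z)-a(\xi)=\big(\int_0^1Da(\xi+sz)\,ds\big)z$, and this matrix is bounded and elliptic with constants comparable to $(|\xi|+|\xi+z|)^{p-2}$. Thus, in \eqref{eq:jump}, $c$ has the sign of $m$, and $|c|$ is comparable to $|m|$ if $\ell$ is $K$-nondegenerate. Put
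\[
V_1(s):=(1+s)^{p-2}s,\qquad V(s):=sV_1(s).
\]
For $K^{-1}\leq|\xi|\leq K$ and all $z\in\Rn$, we then have
\begin{gather}
\big(a(\xi+z)-a(\xi)\big)\cdot z\geq C^{-1}V(|z|),\qquad|a(\xi+z)-a(\xi)|\leq CV_1(|z|),\label{eq:mono}\\
|a(\xi+z)-a(\xi)-Da(\xi)z|\leq CV(|z|),\qquad|\xi+z|^{p-1}\leq C\big(1+V(|z|)\big).\label{eq:taylor}
\end{gather}
For \eqref{eq:taylor}, use Taylor's formula when $|z|\leq1/(2K)$. Otherwise, use that $|z|+|z|^{p-1}\leq C|z|^p\leq CV(|z|)$.

We rely on the following classical estimates. Part (a) can be found in \cite[Chapters~6 and~7]{Giusti}, and part (b) in \cite{DiB,Tolk}. Part (c) follows from \cite[Theorem~1.1 and Proposition~1.6]{LN} and local boundedness, applied in balls that are either centered on the hyperplane or disjoint from it.

\begin{thm}\label{thm:classical}
There is $\beta=\beta(n,p,\Lambda)\in(0,1)$ such that the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
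\item If $u$ solves \eqref{eq:general} in $B_1$ and $s<1$, then
\[
\|u\|_{C^{0,\beta}(B_s)}+\|\nabla u\|_{L^p(B_s)}\leq C(s)\big(\|u\|_{L^1(B_1)}+M^{1/(p-1)}\big).
\]
\item If $a\in\cS$ and $\dv a(\nabla v)=0$ in $B_1$, then $\|v\|_{C^{1,\beta}(B_{1/2})}\leq C\|v\|_{L^\infty(B_1)}$.
\item Let $Q$ be an elliptic matrix field that is constant on each side of a hyperplane $P$. If $h\in W^{1,2}(B_1)$ solves $\dv(Q\nabla h)=f$, then $\|\nabla h\|_{L^\infty(B_{1/2})}\leq C(\|h\|_{L^1(B_1)}+\|f\|_{L^\infty(B_1)})$. If $f=0$, then $h$ is smooth up to $P$ from each side and $\|D^2h\|_{L^\infty(B_{1/2}\setminus P)}\leq C\|h\|_{L^1(B_1)}$. Here $C$ depends only on $n$ and the ellipticity constants of $Q$.
\end{enumerate}
\end{thm}

The next lemma lets us use the distance $d_1$ with test functions that are not Lipschitz.

\begin{lem}\label{lem:trunc}
Let $\sigma=\dv G$ with $G\in L^\infty(B_1)$. For all $\varphi\in W_0^{1,p}(B_1)$ and $t>0$,
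\[
|\langle\sigma,\varphi\rangle|\leq Ct\,d_1(\sigma)+C\|G\|_{L^\infty}\int_{\{|\nabla\varphi|>t\}}|\nabla\varphi|.
\]
\end{lem}

\begin{proof}
Extend $\varphi$ by zero, and let $E$ be the set where the Hardy--Littlewood maximal function of $|\nabla\varphi|$ exceeds $2t$. The weak type inequality gives $t|E|\leq C\int_{\{|\nabla\varphi|>t\}}|\nabla\varphi|$. By the Lipschitz truncation lemma \cite{AF,DKS}, there is a $C(n)t$-Lipschitz function $\varphi_t$ that vanishes outside $B_1$ and equals $\varphi$ a.e.\ outside $E$. Then $|\langle\sigma,\varphi_t\rangle|\leq Ct\,d_1(\sigma)$, while
\[
\int|\nabla(\varphi-\varphi_t)|\leq\int_E\big(|\nabla\varphi|+Ct\big)\leq C\int_{\{|\nabla\varphi|>t\}}|\nabla\varphi|.\qedhere
\]
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Let $u_j$ solve $\dv A_j(x,\nabla u_j)=\mu_j=\dv F_j$ in $B_R$, with $u_j$ and $F_j$ uniformly bounded. Let $a_j\in\cS$ converge locally uniformly to $a$, let $\lambda$ be flat, and assume that
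\[
\int_{B_R}\|A_j(x,\cdot)-a_j\|\,dx+d_R(\mu_j-\lambda)\to0.
\]
Then a subsequence of $u_j$ converges locally uniformly to a solution $v\in W^{1,p}_{\rm loc}(B_R)$ of $\dv a(\nabla v)=\lambda$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:classical}\,(a), we may assume that $u_j\to v$ locally uniformly and weakly in $W^{1,p}_{\rm loc}$. We may also assume that $\|A_j(x,\cdot)-a_j\|\to0$ a.e. Let $0\leq\eta\in C_c^\infty(B_R)$ and $\varphi_j=\eta(u_j-v)$. Then $\langle\lambda,\varphi_j\rangle\to0$. Lemma~\ref{lem:trunc} gives $\limsup_j|\langle\mu_j-\lambda,\varphi_j\rangle|\leq C't^{1-p}$ for every $t$, with $C'$ independent of $t$. Hence $\langle\mu_j,\varphi_j\rangle\to0$, and the equation yields $\int\eta\,A_j(x,\nabla u_j)\cdot\nabla(u_j-v)\to0$. By dominated convergence, $A_j(x,\nabla v)\to a(\nabla v)$ in $L^{p/(p-1)}_{\rm loc}$. Therefore
\[
\int\eta\,(|\nabla u_j|+|\nabla v|)^{p-2}|\nabla u_j-\nabla v|^2\leq C\int\eta\,\big(A_j(x,\nabla u_j)-A_j(x,\nabla v)\big)\cdot\nabla(u_j-v)\to0.
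\]
Along a subsequence, $\nabla u_j\to\nabla v$ a.e. Thus $A_j(x,\nabla u_j)\to a(\nabla v)$ a.e.\ and weakly in $L^{p/(p-1)}_{\rm loc}$, and we can pass to the limit in the equation.
\end{proof}

\section{Counterexamples to Lipschitz regularity}\label{sec:counter}

For $p=2$ and the modulus $1/|\log r|$, a continuous density with a non-Lipschitz solution is given in \cite[Theorem~3.2]{ES}. Here we treat every $p$ and every concave modulus that is not Dini. In place of a representation formula, we iterate Hopf's lemma.

\begin{thm}\label{thm:counter}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous and concave, with $\omega(0)=0$ and $\int_0^1\omega(r)\frac{dr}r=\infty$. Let $\Omega=B_3$, and let $\Gamma\subset B_2$ be a smooth interface, symmetric with respect to $\{x_1=0\}$, such that $\Gamma\cap B_1=\{x_n=0\}\cap B_1$. Let $g(x)=-\operatorname{sgn}(x_1)\,\omega(|x_1|)$, so that $\omega_g\leq2\omega$. Then the weak solution of \eqref{eq:main} with $\mu=g\mes{\Gamma}$ is not Lipschitz in any neighborhood of $0$.
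\end{thm}

\begin{proof}
By uniqueness, $u$ is odd in $x_1$. In $\Omega\cap\{x_1>0\}$ it is a nontrivial $p$-superharmonic function with zero boundary values, so it is positive there. Write $B_r^+=B_r\cap\{x_1>0\}$ and set
\[
m(r):=\inf_{B_r^+}\frac{u}{x_1}.
\]

\smallskip\noindent\textbf{Step 1:} \emph{A barrier.}
For $y\in B_{1/8}\cap\{x_1=0\}$, let $y^*=y+e_1/4$ and $U=B_{1/4}(y^*)\setminus\overline{B_{1/8}(y^*)}\subset B_1^+$. Put $b(x)=\exp(-N|x-y^*|^2)-\exp(-N/16)$. For $N=N(n,p)$ large, $\operatorname{tr}(SD^2b)>0$ in $U$ for every symmetric matrix $S$ with eigenvalues between $1$ and $p-1$. Hence $\Delta_p(mx_1+\vep b)\geq0$ in $U$ whenever $\vep>0$ and the gradient of this function does not vanish. Moreover, $b(y+te_1)\geq t/C$ for $0<t<1/8$, and the points $y+te_1$ cover $B_{1/8}^+$. Comparing $u$ with $\vep b$ for small $\vep$, we get $m_0:=m(1/8)>0$.

\smallskip\noindent\textbf{Step 2:} \emph{Growth of $m$.}
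Suppose that $u$ is $L$-Lipschitz in $B_{r_0}$, with $r_0\leq1/8$. Fix $r\leq r_0$ and put $m=m(r)\in[m_0,L]$. The constants $c_i>0$ below do not depend on $r$ or $y$. The function $z=u_{0,r}-mx_1$ is nonnegative in $B_1^+$ and solves
\[
-\dv(Q\nabla z)=\omega(rx_1)\mes{\{x_n=0\}},\qquad Q=\int_0^1Da(me_1+s\nabla z)\,ds,
\]
where $a(\xi)=|\xi|^{p-2}\xi$. The matrix $Q$ is symmetric, with ellipticity constants depending only on $p$, $m_0$, and $L$. By \cite[Theorem~7.1]{LSW}, its Green's function in $B_{1/4}(y^*)$ is comparable on compact sets to that of the Laplacian. The plane $\{x_n=0\}$ meets $B_{3/16}(y^*)$ in a disc of radius at least $1/8$, on which $\omega(rx_1)\geq\omega(r)/16$ by concavity. It follows that $z\geq c_1\omega(r)$ in $\overline{B_{1/8}(y^*)}$.

Take $\vep=c_2\omega(r)$, with $c_2\leq c_1$ so small that $\vep|\nabla b|<m_0$. The comparison principle gives $u_{0,r}\geq mx_1+\vep b$ in $U$. Since $y$ is arbitrary,
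\[
m(r/8)\geq m(r)+c_3\,\omega(r).
\]
Thus $c_3\sum_k\omega(8^{-k}r_0)\leq L$, which contradicts the assumption on $\omega$.
\end{proof}

\section{A quantitative error estimate}\label{sec:key}

In this section, $u$ is a weak solution of \eqref{eq:general} in $B_1$ with $M\leq K$. For a two-plane function $\ell$, we measure its distance to $u$ and its failure to solve the equation by
\[
W(\ell,r):=\frac1r\fint_{B_r}|u-\ell|,\qquad D(\ell,r):=d_r\big(\mu-\dv A(x,\nabla\ell)\big).
\]
We fix a $K$-nondegenerate $\ell$ and abbreviate $W=W(\ell,1)$, $D=D(\ell,1)$, and $w=u-\ell$. The point of the following lemma is that all errors enter linearly.

\begin{lem}\label{keylemma}
There are $\rho\in(0,1/8]$, $\vep_1>0$, and $C$, depending only on $n$, $p$, $\Lambda$, and $K$, with the following property. If $\vep>\alpha_\mu(0,1)+\omega_A(0,1)$ and $W+D+\vep\leq\vep_1$, then there is a two-plane function $\ell'$ such that
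\[
W(\ell',\rho)\leq\tfrac12W+C(D+\vep),\qquad D(\ell',\rho)\leq C\vep,
\]
and each slope of $\ell'$ lies within $C(W+D+\vep)$ of a slope of $\ell$.
\end{lem}

The proof has three ingredients. The first is an energy estimate. Let $\gamma=\beta/(n+\beta)$.

\begin{lem}\label{lem:energy}
If $W\leq1$, then
\[
\sup_{B_{3/4}}|w|\leq CW^\gamma\qquad\text{and}\qquad\int_{B_{1/2}}V(|\nabla w|)\leq C\big(W^{1+\gamma}+D\big).
\]
\end{lem}

\begin{proof}
Theorem~\ref{thm:classical}\,(a), applied to $u-\ell(0)$, gives $[w]_{C^{0,\beta}(B_{7/8})}\leq C$. Hence $\sup_{B_{3/4}}|w|\leq C(r^\beta+r^{-n}W)$ for $r\leq1/8$. The choice $r=W^{1/(n+\beta)}/8$ proves the first bound.

Let $\sigma=\mu-\dv A(x,\nabla\ell)$. This is the divergence of a field bounded by $C$, and $d_1(\sigma)=D$. Put $\bar p=\max\{p,2\}$ and take $\eta\in C_c^\infty(B_{3/4})$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{1/2}$. We test the equation $\dv(A(x,\nabla u)-A(x,\nabla\ell))=\sigma$ with $\varphi=\eta^{\bar p}w$. By \eqref{eq:mono},
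\begin{equation}\label{eq:cacc}
X:=\int\eta^{\bar p}V(|\nabla w|)\leq C\int\eta^{\bar p-1}V_1(|\nabla w|)|w|+C|\langle\sigma,\varphi\rangle|.
\end{equation}

The function $V_1$ is increasing, and $V_1(ts)\leq t^{\bar p-1}V_1(s)$ for $t\geq1$. Given $\tau\in(0,1)$, we distinguish whether or not $|w|\leq\tau\eta|\nabla w|$, and find
\[
\eta^{\bar p-1}V_1(|\nabla w|)|w|\leq\tau\eta^{\bar p}V(|\nabla w|)+\tau^{1-\bar p}V(|w|).
\]
By the first bound, $\int_{B_{3/4}}V(|w|)\leq C\int_{B_{3/4}}w^2\leq CW^{1+\gamma}$.

Next, $|\nabla\varphi|\leq\eta^{\bar p}|\nabla w|+C_1$. Let $t\geq2C_1+2$. On the set $\{|\nabla\varphi|>t\}$ we have $\eta^{\bar p}|\nabla w|\geq t/2\geq1$, and therefore
\[
|\nabla\varphi|\leq2\eta^{\bar p}|\nabla w|\leq Ct^{1-p}\eta^{\bar p}V(|\nabla w|).
\]
Lemma~\ref{lem:trunc} now gives $|\langle\sigma,\varphi\rangle|\leq CtD+Ct^{1-p}X$. We insert these bounds in \eqref{eq:cacc}, and absorb $X$ by choosing $\tau$ small and $t$ large.
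\end{proof}

The second ingredient concerns approximate solutions of the linearized problem.

\begin{lem}\label{lem:linear}
Let $Q$ and $P$ be as in Theorem~\ref{thm:classical}\,(c). Let $z\in W^{1,1}(B_{1/2})$ and $\delta>0$ satisfy $d_{1/2}(\dv(Q\nabla z))\leq\delta$. For each $\rho\leq1/8$ there is a two-plane function $q$ with interface $P$ such that $\dv(Q\nabla q)=0$ in $B_{2\rho}$,
\[
|\nabla q|\leq C\big(\|z\|_{L^1(B_{1/2})}+\delta\big),\qquad\text{and}\qquad\fint_{B_\rho}|z-q|\leq C\rho^2\|z\|_{L^1(B_{1/2})}+C\rho^{-n}\delta.
\]
Here $C$ depends only on $n$ and the ellipticity constants of $Q$.
\end{lem}

\begin{proof}
Let $B=B_{1/2}$, and let $Z\subset W^{1,2}(B)$ be the space of solutions of $\dv(Q\nabla h)=0$. By duality, the distance in $L^1(B)$ from $z$ to $Z$ is the supremum of $\int_Bfz$ over all $f$ that annihilate $Z$ and satisfy $\|f\|_{L^\infty}\leq1$. Given such an $f$, let $\varphi\in W_0^{1,2}(B)$ be defined by
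\begin{equation}\label{eq:dual}
\int_BQ\nabla\zeta\cdot\nabla\varphi=\int_Bf\zeta\qquad\text{for all }\zeta\in W_0^{1,2}(B).
\end{equation}
Both sides vanish for $\zeta\in Z$. Since $W^{1,2}(B)=Z\oplus W_0^{1,2}(B)$, the identity holds for every $\zeta\in W^{1,2}(B)$. In other words, the extension of $\varphi$ by zero solves $-\dv(Q^T\nabla\varphi)=f\chi_B$ in the whole of $\Rn$. The energy estimate and Theorem~\ref{thm:classical}\,(c) give $\operatorname{Lip}(\varphi)\leq C$. By density, \eqref{eq:dual} then holds for $\zeta=z$, so $\int_Bfz\leq C\delta$. We conclude that there is $h\in Z$ with $\|z-h\|_{L^1(B)}\leq C\delta$.

If $P$ meets $B_{2\rho}$, let $q$ be formed by the two one-sided first order Taylor polynomials of $h$ at a point of $P\cap B_{2\rho}$. They agree on $P$ and have the same flux through $P$. If $P$ misses $B_{2\rho}$, let $q$ be the first order Taylor polynomial of $h$ at $0$. In both cases, Theorem~\ref{thm:classical}\,(c) gives $|\nabla q|\leq C\|h\|_{L^1(B)}$ and $|h-q|\leq C\rho^2\|h\|_{L^1(B)}$ in $B_{2\rho}$. The lemma follows.
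\end{proof}

The last ingredient adjusts a two-plane function to a nearby flat measure.

\begin{lem}\label{lem:correct}
Let $a\in\cS$, let $\lambda'$ be flat, and let $\delta=d_1(\dv a(\nabla\ell)-\lambda')$. If $\delta$ is small, depending on $n$, $p$, $\Lambda$, and $K$, then there is a two-plane function $\ell'$ such that
\[
\dv a(\nabla\ell')=\lambda'\quad\text{and}\quad|\ell'-\ell|\leq C\delta\qquad\text{in }B_{1/2},
\]
and each slope of $\ell'$ lies within $C\delta$ of a slope of $\ell$.
\end{lem}

\begin{proof}
Write $\ell=b+\xi\cdot x+m|x\cdot e-t|$, $\dv a(\nabla\ell)=\lambda_{c,e,t}$, and $\lambda'=\lambda_{c',e',t'}$ with $e\cdot e'\geq0$. Recall that $|m|\leq C|c|$. We apply Lemma~\ref{lem:flat}.

In case (a), set $\tilde\ell=b+\xi\cdot x+m|x\cdot e'-t'|$. Since $|m|(|e-e'|+|t-t'|)\leq C\delta$, the values in $B_1$ and the slopes change by at most $C\delta$. By \eqref{eq:jump} and \eqref{eq:mono}, $\dv a(\nabla\tilde\ell)=\lambda_{\tilde c,e',t'}$ with $|\tilde c-c|\leq C|m||e-e'|\leq C\delta$. Hence $|\tilde c-c'|\leq C\delta$.

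In case (b), either $\ell$ is affine in $B_{1/2}$, or $|t|<1/2$ and $|m|\leq C\delta$. So one of the two affine pieces of $\ell$, which we call $\tilde\ell$, satisfies $|\tilde\ell-\ell|\leq C\delta$ in $B_{1/2}$. If $|t'|\geq1/2$, we finish by taking $\ell'=\tilde\ell$. Otherwise $|c'|\leq C\delta$, so again $\dv a(\nabla\tilde\ell)=\lambda_{\tilde c,e',t'}$ with $|\tilde c-c'|\leq C\delta$, where now $\tilde c=0$.

It remains to correct the density. Let $\tilde\xi$ be the slope of $\tilde\ell$ in $\{x\cdot e'>t'\}$, and let $\ell'=\tilde\ell+s(x\cdot e'-t')_+$. The density of $\dv a(\nabla\ell')$ is $\tilde c+(a(\tilde\xi+se')-a(\tilde\xi))\cdot e'$. By \eqref{eq:mono} and the intermediate value theorem, it equals $c'$ for some $|s|\leq C\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{keylemma}]
Choose a flat measure $\lambda'$ and $a\in\cS$ such that $d_1(\mu-\lambda')+\fint_{B_1}\|A_x-a\|\,dx\leq\vep$. Put $\delta=W^{1+\gamma}+D+\vep$. By \eqref{eq:dprop},
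\begin{equation}\label{eq:frozen}
d_1\big(\mu-\dv a(\nabla\ell)\big)\leq D+C\vep.
\end{equation}

\smallskip\noindent\textbf{Step 1:} \emph{Linearization.}
The matrix $Q=Da(\nabla\ell)$ is uniformly elliptic, and it is constant on each side of the interface of $\ell$. We have
\[
\dv(Q\nabla w)=\dv\big[Q\nabla w-a(\nabla u)+a(\nabla\ell)\big]+\dv\big[a(\nabla u)-A(x,\nabla u)\big]+\big[\mu-\dv a(\nabla\ell)\big].
\]
By \eqref{eq:taylor} and the bound $\|A_x-a\|\leq2\Lambda$, the first two brackets are bounded pointwise by $CV(|\nabla w|)+C\|A_x-a\|$. Lemma~\ref{lem:energy}, \eqref{eq:dprop}, and \eqref{eq:frozen} give $d_{1/2}(\dv(Q\nabla w))\leq C\delta$. Let $q$ be given by Lemma~\ref{lem:linear} with $z=w$. Then $\ell+q$ is a two-plane function, $|\nabla q|\leq C(W+\delta)$, and
\[
W(\ell+q,\rho)\leq C_2\rho W+C\rho^{-n-1}\delta,
\]
with $C_2$ independent of $\rho$. We fix $\rho\leq1/8$ so that $C_2\rho\leq1/4$.

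\smallskip\noindent\textbf{Step 2:} \emph{Correction.}
If $\vep_1$ is small, then $\ell+q$ is $2K$-nondegenerate. In $B_{2\rho}$ we have $\dv(Q\nabla q)=0$, and so
\[
\dv a(\nabla\ell+\nabla q)-\dv a(\nabla\ell)=\dv\big[a(\nabla\ell+\nabla q)-a(\nabla\ell)-Q\nabla q\big].
\]
By \eqref{eq:taylor}, the bracket is bounded by $C(W+\delta)^2\leq C\delta$. Together with \eqref{eq:frozen} and the choice of $\lambda'$, this gives $d_{2\rho}(\dv a(\nabla\ell+\nabla q)-\lambda')\leq C\delta$. We apply Lemma~\ref{lem:correct}, rescaled to $B_{2\rho}$, to $\ell+q$. It yields $\ell'$ with $\dv a(\nabla\ell')=\lambda'$ and $|\ell'-\ell-q|\leq C\delta$ in $B_\rho$, and with the required bound on the slopes. Consequently,
\[
W(\ell',\rho)\leq\big(\tfrac14+CW^\gamma\big)W+C(D+\vep),\qquad D(\ell',\rho)\leq d_\rho(\mu-\lambda')+C\fint_{B_\rho}\|A_x-a\|\,dx\leq C\vep.
\]
We conclude by decreasing $\vep_1$ so that $C\vep_1^\gamma\leq1/4$.
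\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We begin by iterating Lemma~\ref{keylemma}.

\begin{prop}\label{prop:iter}
For each $K\geq1$ there are $\kappa_0,C>0$ with the following property. Let $u$ solve \eqref{eq:general} in $B_2$ with $M\leq K$, let $\ell$ be $K$-nondegenerate, and assume that
\[
W(\ell,1)+D(\ell,1)+J_\mu(0,2)+J_A(0,2)\leq\kappa\qquad\text{for some }\kappa\in(0,\kappa_0].
\]
Then for each $r\leq1/2$ there is a two-plane function $\ell^r$ such that $\sup_{B_r}|u-\ell^r|\leq C\kappa^\gamma r$ and each slope of $\ell^r$ lies within $C\kappa$ of a slope of $\ell$.
\end{prop}

\begin{proof}
Let $\rho$ and $\vep_1$ be given by Lemma~\ref{keylemma} for $2K$. Set $\tau_k=\alpha_\mu(0,\rho^k)+\omega_A(0,\rho^k)+2^{-k}\kappa$. By \eqref{eq:sum}, $\sum_k\tau_k\leq C\kappa$. Starting from $\ell_0=\ell$, we construct two-plane functions $\ell_k$ such that $W_k=W(\ell_k,\rho^k)$ and $D_k=D(\ell_k,\rho^k)$ satisfy
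\begin{equation}\label{eq:rec}
W_{k+1}\leq\tfrac12W_k+C(D_k+\tau_k),\qquad D_{k+1}\leq C\tau_k,
\end{equation}
and such that each slope of $\ell_{k+1}$ lies within $C(W_k+D_k+\tau_k)$ of a slope of $\ell_k$.

Assume that $\ell_0,\dots,\ell_k$ have been found. Summing \eqref{eq:rec}, first for $D$ and then for $W$, gives
\[
\sum_{i=0}^k(W_i+D_i+\tau_i)\leq C\kappa,
\]
with $C$ independent of $k$. Thus each slope of $\ell_k$ lies within $C\kappa$ of a slope of $\ell$. If $\kappa_0$ is small, then $\ell_k$ is $2K$-nondegenerate and $W_k+D_k+\tau_k\leq\vep_1$. Lemma~\ref{keylemma}, rescaled to $B_{\rho^k}$, provides $\ell_{k+1}$.

For $\rho^{k+1}<2r\leq\rho^k$ we take $\ell^r=\ell_k$. By Lemma~\ref{lem:energy}, $\sup_{B_r}|u-\ell_k|\leq C\rho^kW_k^\gamma\leq C\kappa^\gamma r$.
\end{proof}

The following dichotomy removes the nondegeneracy assumption.

\begin{lem}\label{lem:dich}
There are $\theta\in(0,1/4]$ and $\vep_0,C_0>0$, depending only on $n$, $p$, and $\Lambda$, with the following property. Let $u$ solve \eqref{eq:general} in $B_1$, with $|u|\leq1$, $u(0)=0$, $M+J_\mu(0,1)\leq\vep_0$, and $J_A(0,1)\leq\vep_0$. Then
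\[
\text{either}\quad\sup_{B_\theta}|u|\leq\theta,\qquad\text{or}\quad|u(x)|\leq C_0|x|\ \text{ in }B_1.
\]
\end{lem}

\begin{proof}
By \eqref{eq:dprop} and \eqref{eq:sum}, we have $d_r(\mu)+\omega_A(0,r)\leq C\vep_0$ for all $r\leq1/2$. Let $\theta\leq1/4$ be given. Lemma~\ref{lem:compact} and the compactness of $\cS$ show, by contradiction, that if $\vep_0$ is small depending on $\theta$, then
\[
\sup_{B_{1/4}}|u-v|\leq\theta^{1+\beta}
\]
for some $a\in\cS$ and some solution $v$ of $\dv a(\nabla v)=0$ in $B_{1/2}$ with $|v|\leq1$ and $v(0)=0$. Let $\ell(x)=\nabla v(0)\cdot x$. By Theorem~\ref{thm:classical}\,(b), there is $K=K(n,p,\Lambda)\geq2$ such that
\[
|\nabla\ell|\leq K\qquad\text{and}\qquad\sup_{B_\theta}|u-\ell|\leq K\theta^{1+\beta}.
\]
Let $\kappa_0\leq1$ be given by Proposition~\ref{prop:iter} for this $K$, and fix $\theta$ with $K\theta^\beta\leq\kappa_0/2$.

If $|\nabla\ell|\leq1/2$, the first alternative holds. Otherwise, $\ell$ is $K$-nondegenerate and $W(\ell,\theta)\leq\kappa_0/2$. Since $\ell$ is affine, $\dv\tilde a(\nabla\ell)=0$ for every $\tilde a\in\cS$. Hence $D(\ell,\theta)\leq d_\theta(\mu)+C\omega_A(0,\theta)\leq C\vep_0$. For small $\vep_0$, Proposition~\ref{prop:iter} applies to $u_{0,\theta}$. As $u(0)=0$, it gives $\sup_{B_r}|u|\leq Cr$ for $r\leq\theta/2$. For larger $r$ we use that $|u|\leq1$.
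\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,(i)]
We may assume that $x_0=0$ and $u\not\equiv0$. Set
\[
L=\frac{2\|u\|_{L^\infty(B_R)}}{R}+\left(\frac{M+J_\mu(0,R)}{\vep_0}\right)^{\frac1{p-1}},\qquad u_k=\frac{u_{0,\theta^kR}}{L}.
\]
By Remark~\ref{rem:scaling}, Lemma~\ref{lem:dich} applies to $u_k$ whenever $|u_k|\leq1$ in $B_1$. This bound holds for $k=0$, and the first alternative for $u_k$ says that it holds for $k+1$. So either it holds for all $k$, or it holds up to some $k$ for which $|u_k(x)|\leq C_0|x|$ in $B_1$. In both cases, $|u(x)-u(0)|\leq\max\{C_0,\theta^{-1}\}L|x|$ in $B_R$.
\end{proof}

For the expansion we need uniqueness of blow-ups. We let the center move, since this also gives Corollary~\ref{cor2}. The proof uses the Liouville theorem in Appendix~\ref{sec:liouville}, which depends only on results proved so far.

\begin{prop}\label{prop:blowup}
Let $u$ solve \eqref{eq:general} near $x_0$, and let $Y$ be a set containing $x_0$. Let $a_0\in\cS$, $c\in\R$, $|e|=1$, and $\lambda^y=c\mes{(y+e^\perp)}$. Assume that
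\begin{equation}\label{eq:hyp}
J_\mu(y,r)+J_A(y,r)+d_{y,r}(\mu-\lambda^y)+\fint_{B_r(y)}\|A_x-a_0\|\,dx\to0
\end{equation}
as $(y,r)\to(x_0,0)$ with $y\in Y$. Then, in the same limit, $u_{y,r}$ converges locally uniformly to an element of
\[
\cP:=\big\{\ell(x)=\xi\cdot x+m|x\cdot e| \ :\ \dv a_0(\nabla\ell)=\lambda^0\big\}.
\]
\end{prop}

\begin{proof}
All sequences of centers below lie in $Y$ and tend to $x_0$, and all sequences of radii tend to $0$.

\smallskip\noindent\textbf{Step 1:} \emph{Limits belong to $\cP$.}
By Theorem~\ref{thm2}\,(i), there are $L,R>0$ such that $|u_{y,r}(x)|\leq L|x|$ for $|x|<R/r$ and all $y\in Y$ near $x_0$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:liouville}, every sequence $u_{y_j,r_j}$ has a subsequence converging to an element of $\cP$.

Strict monotonicity of $a_0$ and \eqref{eq:jump} give two facts about $\cP$. First, at most two of its elements have a zero slope, since one slope determines the other. Second, if $\ell,\ell'\in\cP$ and each slope of $\ell$ is a slope of $\ell'$, then $\ell=\ell'$. Indeed, for both functions $m$ has the sign of $c$.

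\smallskip\noindent\textbf{Step 2:} \emph{Nondegenerate limits persist at smaller scales.}
Suppose that $s_j\leq r_j$, that $u_{y_j,r_j}\to\ell'$ and $u_{y_j,s_j}\to\ell$, and that $\ell'$ has no zero slope. We claim that $\ell=\ell'$.

Since $\ell'$ is homogeneous, $u_{y_j,2r_j}\to\ell'$ as well. By \eqref{eq:hyp}, Proposition~\ref{prop:iter} applies to $u_{y_j,2r_j}$ and $\ell'$, with a fixed $K$ and with $\kappa=\kappa_j\to0$. We use it at the radius $s_j/(2r_j)$ and rescale. This gives two-plane functions $\ell_j$ that converge to $\ell$ uniformly in $B_1$, and whose slopes lie within $C\kappa_j$ of slopes of $\ell'$. Each $\ell_j$ is the maximum or the minimum of two affine functions. Passing to a subsequence, we see that in $B_1$ the function $\ell$ is the maximum or the minimum of at most two affine functions whose gradients are slopes of $\ell'$. Both slopes of $\ell$ are attained in $B_1$, so the claim follows from Step~1.

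\smallskip\noindent\textbf{Step 3:} \emph{Uniqueness.}
Let $\|\cdot\|_\infty$ denote the norm of $L^\infty(B_1)$, and fix a limit $u_{x_0,\rho_j}\to\ell_0$. Suppose that $u_{y_j,s_j}\to\ell\neq\ell_0$. Since $u$ is continuous, we may pass to a subsequence of $(y_j,s_j)$ so that $s_j<\rho_j$ and $u_{y_j,\rho_j}\to\ell_0$. Choose $0<\tau<\|\ell-\ell_0\|_\infty$ such that no element of $\cP$ with a zero slope is at distance $\tau$ from $\ell_0$. By continuity in $r$, for large $j$ there is $r_j\in(s_j,\rho_j)$ with $\|u_{y_j,r_j}-\ell_0\|_\infty=\tau$. A subsequence of $u_{y_j,r_j}$ converges to some $\ell'\in\cP$ with $\|\ell'-\ell_0\|_\infty=\tau$. Then $\ell'$ has no zero slope, so $\ell=\ell'$ by Step~2. This contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,(ii)]
It suffices to prove \eqref{eq:tangent}, since the expansion then follows from Proposition~\ref{prop:blowup} with $Y=\{x_0\}$.

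Let $x_0=0$ and $r_k=2^{-k}R$ for $k\geq1$. By \eqref{eq:sum}, there are $a_k\in\cS$ and $\lambda_k=\lambda_{c_k,e_k,t_k}$, with $e_k\cdot e_{k+1}\geq0$, such that
\[
\tau_k:=d_{r_k}(\mu-\lambda_k)+\fint_{B_{r_k}}\|A_x-a_k\|\,dx
\]
is summable. With $\delta_k=\tau_k+\tau_{k+1}$, we have $\|a_k-a_{k+1}\|+d_{r_{k+1}}(\lambda_k-\lambda_{k+1})\leq2^n\delta_k$. In particular, $a_k$ converges to some $a_0\in\cS$, and the first term in \eqref{eq:tangent} tends to $0$.

Set $\vartheta_k=|c_k|$ if $|t_k|<r_k/2$, and $\vartheta_k=0$ otherwise. We apply Lemma~\ref{lem:flat} to $\lambda_k$ and $\lambda_{k+1}$ in $B_{r_{k+1}}$. In case (a), $\vartheta_k=|c_k|$ and $\vartheta_{k+1}\leq\vartheta_k+C\delta_k$. In case (b), $\vartheta_{k+1}\leq C\delta_k$. Hence $\vartheta_k$ converges.

If the limit is $0$, then $d_{r_{k+1}}(\mu)\leq2^n\tau_k+C\vartheta_k\to0$, and we take $c=0$ and any $e$. If the limit is positive, then case (a) holds for all large $k$, with $|c_k|$ bounded below. Thus the sequence
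\[
|c_k-c_{k+1}|+|e_k-e_{k+1}|+\frac{|t_k-t_{k+1}|}{r_k}
\]
is summable. Therefore $c_k\to c$ and $e_k\to e$. Since $t_k\to0$, we also get $|t_k|\leq\sum_{i\geq k}|t_i-t_{i+1}|=o(r_k)$. By \eqref{eq:dprop}, $d_{r_k}(\lambda_k-\lambda_{c,e,0})\to0$. In both cases, \eqref{eq:dprop} extends the convergence from the radii $r_k$ to all radii.
\end{proof}

We now turn to the global statements.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By homogeneity we may assume that $\|\mu\|_*=1$. Then \eqref{eq:MZ} gives $M\leq C$, and testing the equation with $u$ gives $\|u\|_{W^{1,p}(\Omega)}\leq C$. Let $4R=\min\{1,\dist(\Gamma,\partial\Omega)\}$.

Take $x_0\in\Omega$ with $\dist(x_0,\partial\Omega)\geq2R$, and let $y\in\Gamma$ be a point closest to $x_0$. If $r\leq|x_0-y|$, then $\alpha_\mu(x_0,r)=0$. Otherwise $B_r(x_0)\subset B_{2r}(y)$, and so $\alpha_\mu(x_0,r)\leq2^n\alpha_\mu(y,2r)$. Hence $J_\mu(x_0,R)\leq2^n$. By Theorem~\ref{thm:classical}\,(a), $|u|\leq C$ in $B_R(x_0)$. Theorem~\ref{thm2}\,(i), with $J_A=0$, then gives
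\[
|u(x)-u(x_0)|\leq C|x-x_0|\qquad\text{for }x\in B_R(x_0).
\]
Within distance $4R$ of $\partial\Omega$, the function $u$ is $p$-harmonic, and it vanishes on $\partial\Omega$. By the maximum principle, Theorem~\ref{thm:classical}\,(b), and the boundary gradient estimate of \cite{Lie}, we have $|u|+|\nabla u|\leq C$ within distance $3R$ of $\partial\Omega$. This proves the first estimate. The second one follows from Lemma~\ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By \eqref{eq:MZ} and Lemma~\ref{lem:graph}, Theorem~\ref{thm2}\,(ii) applies at $x_0$, and we may take $c=g(x_0)$ and $e=\nu(x_0)$. If $x\in\overline{\Omega^\pm}$ and $\pm(x-x_0)\cdot e<0$, then $|(x-x_0)\cdot e|=o(|x-x_0|)$. Since $\xi^+-\xi^-\in\R e$, the expansion with slope $\xi^\pm$ holds throughout $\overline{\Omega^\pm}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By Theorem~\ref{thm:classical}\,(b) and \cite{Lie}, $u\in C^1(\overline\Omega\setminus\Gamma)$. Fix $x_0\in\Gamma$. By Lemma~\ref{lem:graph} and the continuity of $g$ and $\nu$, condition \eqref{eq:hyp} holds with $Y=\Gamma$, $c=g(x_0)$, and $e=\nu(x_0)$. Let $\ell_0$ be the limit given by Proposition~\ref{prop:blowup}, and let $\xi^\pm$ be its slopes.

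Let $x_j\in\Omega^\pm$ tend to $x_0$, let $y_j\in\Gamma$ be closest to $x_j$, and put $r_j=|x_j-y_j|$. Then $x_j=y_j\pm r_j\nu(y_j)$. For large $j$, the functions $u_{y_j,r_j}$ are $p$-harmonic in $B_{1/2}(\pm e)$, and they converge uniformly there to $\ell_0$. By Theorem~\ref{thm:classical}\,(b), their gradients converge locally uniformly in this ball. Hence
\[
\nabla u(x_j)=\nabla u_{y_j,r_j}\big(\pm\nu(y_j)\big)\to\xi^\pm.
\]
Thus $\nabla u^\pm$ has a limit at every point of $\Gamma$, and so it extends continuously to $\overline{\Omega^\pm}$. The transmission condition at $x_0$ is \eqref{eq:jump} for $\ell_0$.
\end{proof}

\appendix

\section{A Liouville theorem for the flat problem}\label{sec:liouville}

We use the classical observation that truncated derivatives are subsolutions of a uniformly elliptic equation (see, for instance, \cite{DiB}). Here it applies only to tangential derivatives, and Proposition~\ref{prop:iter} completes the argument.

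\begin{prop}\label{prop:liouville}
Let $a\in\cS$ and $c\in\R$. Let $v\in W^{1,p}_{\rm loc}(\Rn)$ solve $\dv a(\nabla v)=c\mes{\{x_n=0\}}$, and assume that $|v(x)|\leq L_0|x|$ for some $L_0$. Then $v(x)=\xi\cdot x+m|x_n|$ for some $\xi\in\Rn$ and $m\in\R$.
\end{prop}

\begin{proof}
Theorem~\ref{thm2}\,(i), applied at each point with $R\to\infty$, shows that $|\nabla v|\leq L$ for some $L\geq1$. Let $\nabla'$ denote the gradient in $x'$. It suffices to prove that $\nabla'v$ equals a constant $\xi'$. Indeed, in that case $v=\xi'\cdot x'+f(x_n)$, and the equation says that $a(\xi',f')\cdot e_n-c\chi_{\{x_n>0\}}$ is constant. By strict monotonicity, $f'$ is then constant on each half-line.

We may assume that $s:=\|\nabla'v\|_{L^\infty}>0$. Choose a unit vector $\tau\in\R^{n-1}$ such that $s\tau$ lies in the essential range of $\nabla'v$. Then
\[
z:=s-\max\{\partial_\tau v,s/2\}
\]
is nonnegative and has essential infimum $0$. In this proof, constants may depend on $L$ and $s$.

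\smallskip\noindent\textbf{Step 1:} \emph{Regularization.}
Take $\zeta\in C_c^\infty(B_{3L})$ with $\zeta=1$ in $B_{2L}$, and set
\[
\tilde a(\xi)=\zeta(\xi)a(\xi)+N(|\xi|-L)_+\frac{\xi}{|\xi|}.
\]
The Jacobian of the last term is bounded and nonnegative, and it is at least $N/2$ for $|\xi|\geq2L$. So, for $N$ large, $D\tilde a(\xi)$ is bounded and elliptic with constants comparable to $\min\{|\xi|,1\}^{p-2}$. Note that $\tilde a(\nabla v)=a(\nabla v)$. Let $a_\vep$ be the mollification of $\tilde a$ at scale $\vep<s/4$. Then $a_\vep\to\tilde a$ uniformly, and $Da_\vep$ is uniformly elliptic for each $\vep$. On $\{|\xi|\geq s/2\}$, its ellipticity constants do not depend on $\vep$.

Fix $R>0$, and let $v_\vep\in v+W_0^{1,2}(B_{9R})$ solve $\dv a_\vep(\nabla v_\vep)=c\mes{\{x_n=0\}}$. Put $G_\vep=\nabla v_\vep-\nabla v$. Testing both equations with $v_\vep-v$ gives
\[
\int_{B_{9R}}\min\big\{|G_\vep|^2,|G_\vep|^{\max\{p,2\}}\big\}\leq C\int_{B_{9R}}\big(\tilde a(\nabla v_\vep)-\tilde a(\nabla v)\big)\cdot G_\vep\leq C\|a_\vep-\tilde a\|_{L^\infty}\int_{B_{9R}}|G_\vep|.
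\]
It follows that $G_\vep\to0$ in $L^2(B_{9R})$.

\smallskip\noindent\textbf{Step 2:} \emph{Weak Harnack inequality for $z$.}
The equation is invariant under tangential translations. By difference quotients, $f_\vep=\partial_\tau v_\vep$ belongs to $W^{1,2}(B_{8R})$ and solves $\dv(Da_\vep(\nabla v_\vep)\nabla f_\vep)=0$. Hence $\max\{f_\vep,k\}$ is a subsolution for every $k\geq s/2$. Its gradient vanishes a.e.\ on $\{f_\vep\leq s/2\}$, so we may replace the matrix by the identity on that set. The new matrix has ellipticity constants independent of $\vep$ and $R$.

By the local maximum principle \cite[Theorem~8.17]{GT} and the bound $\partial_\tau v\leq s$,
\[
\eta_\vep:=\sup_{B_{4R}}(f_\vep-s)_+\leq C\Big(\fint_{B_{8R}}(f_\vep-s)_+^2\Big)^{1/2}\to0.
\]
The function $z_\vep=s+\eta_\vep-\max\{f_\vep,s/2\}$ is a nonnegative supersolution in $B_{4R}$. By the weak Harnack inequality \cite[Theorem~8.18]{GT}, $\fint_{B_R}z_\vep\leq Cz_\vep$ a.e.\ in $B_R$. Since $z_\vep\to z$ in $L^2$, we obtain
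\[
\fint_{B_R}z\leq C\operatorname*{ess\,inf}_{B_R}z,
\]
with $C$ independent of $R$. Moreover, $|\nabla'v-s\tau|^2\leq2s(s-\partial_\tau v)\leq8sz$. Therefore
\begin{equation}\label{eq:mean}
\fint_{B_R}|\nabla'v-s\tau|^2\to0\qquad\text{as }R\to\infty.
\end{equation}

\smallskip\noindent\textbf{Step 3:} \emph{Blow-down.}
By Lemma~\ref{lem:compact}, there are radii $R_j\to\infty$ such that $v_{0,R_j}$ converges locally uniformly to a solution $\ell$ of the same equation. By \eqref{eq:mean}, $\nabla'\ell=s\tau$. As we saw at the start of the proof, $\ell$ is then a two-plane function, and its slopes have length at least $s$.

For the equation of $v_{0,R_j}$, the quantities $D(\ell,1)$, $J_\mu$, and $J_A$ vanish. So Proposition~\ref{prop:iter} applies with a fixed $K$ and with $\kappa=\kappa_j\to0$. Fix $r>0$, use the proposition at the radius $r/R_j$, and scale back. We obtain two-plane functions $\ell_j$ with $\sup_{B_r}|v-\ell_j|\leq C\kappa_j^\gamma r$ and $|\nabla'\ell_j-s\tau|\leq C\kappa_j$. Letting $j\to\infty$ gives $\nabla'v=s\tau$ in $B_r$. Since $r$ is arbitrary, the proof is complete.
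\end{proof}

\section{Dini flatness vs.\ Dini continuity}\label{sec:example}

The numbers $\alpha_\mu$ barely see oscillations at scales much smaller than $r$. The following example exploits this. Let $N_0=1$, let $N_j/N_{j-1}$ be any integers with $N_j/N_{j-1}\geq11^{2^j}$, and set
\[
f(t)=\sum_{j=1}^\infty2^{-j}\cos(2\pi N_jt),\qquad\psi(x')=\int_0^{x_1}f(t)\,dt.
\]

\begin{lem}
Let $\Gamma$ be the graph of $\psi$, let $g(x)=G(f(x_1))$ with $G$ Lipschitz, and let $\mu=g\mes{\Gamma}$. Then $\sup_{y\in\Gamma}J_\mu(y,r)$ is finite for $r=1$ and tends to $0$ as $r\to0$. However,
\begin{equation}\label{eq:nodini}
\int_0^1\Big(\inf_{c\in\R}\fint_{t-r}^{t+r}|f-c|\Big)\frac{dr}r=\infty\qquad\text{for every }t\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $f_j$ be the $j$th partial sum, with $f_0=0$. Then $\operatorname{Lip}(f_j)\leq4\pi2^{-j}N_j$, while $f-f_j$ has period $1/N_{j+1}$ and is bounded by $2^{-j}$. Fix $y\in\Gamma$ and $1/N_{j+1}\leq r\leq1/N_j$. For a Lipschitz function $\Phi$ on $[-1,1]$, let $c_\Phi$ be the mean of the periodic function $\Phi(f_j(y_1)+f-f_j)$. Then
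\[
\Big|\int_{y_1}^t\big(\Phi(f)-c_\Phi\big)\Big|\leq C\operatorname{Lip}(\Phi)\,2^{-j}\big(N_jr^2+N_{j+1}^{-1}\big)\qquad\text{for }|t-y_1|\leq r.
\]
With $\Phi(s)=s$, this bounds $|\psi-l|$ in $B_r'(y')$ for an affine function $l$. With $\Phi(s)=G(s)\sqrt{1+s^2}$, it bounds a primitive in $x_1$ of $\tilde g-c_\Phi$. We use \eqref{eq:graph} with these choices of $l$ and $c$, and integrate by parts in $x_1$ in its first term. The result is
\[
\alpha_\mu(y,r)\leq C(n,G)\,2^{-j}\Big(N_jr+\frac1{N_{j+1}r}\Big).
\]
So the range $1/N_{j+1}\leq r\leq1/N_j$ contributes at most $C2^{-j}$ to $J_\mu(y,1)$. This proves the first claim.

If $I$ is an interval of length $1/N_j$ and $c\in\R$, then orthogonality gives
\[
\fint_I|f-c|\geq\fint_I(f-c)\cos(2\pi N_jt)\,dt\geq2^{-j-1}-\frac{\operatorname{Lip}(f_{j-1})}{N_j}\geq2^{-j-2}.
\]
On any longer interval, the mean of $|f-c|$ is therefore at least $2^{-j-3}$. The integral in \eqref{eq:nodini} is thus at least $\sum_j2^{-j-3}\log(N_j/N_{j-1})=\infty$.
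\end{proof}

By \eqref{eq:nodini}, $\Gamma$ is a $C^1$ graph that is $C^{1,\dini}$ at no point, even in the mean. One may take $g\equiv1$, or $g=f(x_1)$, which is Dini at no point. If $\eta$ is a smooth cutoff, then $\alpha_{\eta\mu}(y,r)\leq|\eta(y)|\alpha_\mu(y,r)+Cr$. Hence, after closing up $\Gamma$ away from the support of $\eta$, Theorem~\ref{thm1} and Corollary~\ref{cor2} apply to $\eta\mu$. Even for $p=2$, these data are not covered by \cite{ES} or \cite{D}.

\end{document}
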